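\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Representation type of Schur algebras\\ of connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green attached a subalgebra $S(G,r)$ of the Schur algebra to every subgroup $G$ of a general linear group. We determine its representation type for every connected $G$, once $r$ reaches a sharp bound that depends only on the characteristic. For the groups $\GL_n(A)$, with $A$ a basic connected algebra, we find all finite and tame cases in every degree $r\ge3$.
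\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\ge0$, and let $V=\K^n$. The Schur algebra $S(n,r)$ is the linear span of $\GL(V)$ in $\End(V^{\otimes r})$. In \cite{Green}, J.~A.~Green considered the subalgebra $S(G,r)$ spanned by an arbitrary subgroup $G$. Its modules are the representations of $G$ that occur as subquotients of direct sums of copies of $V^{\otimes r}$. The upper triangular matrices give the Borel-Schur algebra $S^+(n,r)$.

The representation type of $S(n,r)$ was found by Doty, Erdmann, Martin and Nakano \cite{DEMN}; see \cite[Section~3]{Wang} for a correction concerning $S(2,11)$. That of $S^+(n,r)$ was found by Erdmann, Santana and Yudin \cite{ESY1,ESY2}. We need the following part of their results.

\begin{theorem}[\cite{DEMN,Wang,ESY1,ESY2}]\label{known}\leavevmode
\begin{enumerate}
\item[(a)] Let $p>0$. The algebra $S(2,r)$ is wild for $r\ge\max(p^2,12)$, and is not wild for $r=\max(p^2,12)-1$.
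\item[(b)] The algebra $S^+(2,r)$ has finite type if $p=0$, or $r\le p$, or $(p,r)\in\{(2,3),(3,4)\}$. It is tame if $(p,r)=(3,5)$, and wild in the remaining cases.
\end{enumerate}
\end{theorem}

The two classifications were obtained by unrelated methods, and \cite{ESY2} points to the algebras $S(G,r)$ as their common setting. In degree one this family contains every finite dimensional algebra, since an algebra is spanned by its units. Our main result shows that the answer becomes simple from a degree that does not depend on $G$ or on $V$. Put
\[
r_0=5,\qquad r_2=r_3=12,\qquad r_p=p^2\quad(p\ge5).
\]

\begin{theorem}\label{main}
Let $G$ be a closed connected subgroup of $\GL(V)$, and let $r\ge r_p$.
\begin{enumerate}
\item[(a)] For $p=0$, the algebra $S(G,r)$ has finite type if the unipotent radical of $G$ has dimension at most one, and is wild otherwise.
\item[(b)] For $p>0$, the algebra $S(G,r)$ is semisimple if $G$ is a torus, and is wild otherwise.
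\end{enumerate}
In every characteristic the statement fails for $r=r_p-1$.
\end{theorem}

Tame algebras therefore occur only below $r_p$. We find them for the groups $G=\GL_n(A)$, where $A$ is a basic connected finite dimensional algebra. Here $S(G,r)$ is the \emph{generalized Schur algebra}
\[
S^A(n,r)=\bigl(M_n(A)^{\otimes r}\bigr)^{\Sigma_r}
\]
of Evseev and Kleshchev \cite{EK}. The choice $A=\K$ gives the Schur algebras. Triangular matrix algebras $A$, with $n=1$, give the Borel-Schur algebras.

Let $N_m$ ($m\ge2$) be the radical square zero algebra with quiver $1\to2\to\dots\to m$. Let $Z_m$ ($m\ge1$) be the radical square zero algebra whose quiver is an oriented cycle with $m$ vertices. We call $p$ \emph{large} if $p=0$ or $p>r$.

\begin{theorem}\label{general}
Let $A\ne\K$ be basic and connected, and let $r\ge3$. Then $S^A(n,r)$ is wild, with exactly the following exceptions.
\begin{center}
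\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$n$ & $A$ & finite type & tame\\ \hline
$1$ & $N_2$ & $p$ large; $r=p$; $(p,r)=(2,3),(3,4)$ & $(p,r)=(3,5)$\\
$1$ & $Z_1$ & $p$ large & $r=p$; $(p,r)=(2,3)$\\
$1$ & $N_3$ & $r=3$ and $p\ne2$ & $r=4$ and $p$ large\\
$1$ & $Z_2$ & $r=3$ and $p$ large & $r=4$ and $p$ large; $r=p=3$\\
$1$ & $N_4$, $Z_3$ & & $r=3$ and $p$ large\\
$\ge2$ & $N_2$ & & $r=3$ and $p$ large
\end{tabular}
\end{center}
\end{theorem}

The first row is Theorem~\ref{known}(b). In degree two the answer depends on whether $p=2$.

\begin{theorem}\label{two}
Let $A\ne\K$ be basic and connected, and let $n\ge2$. If $p\ne2$, then $S^A(n,2)$ has the same representation type as $A\otimes A$. If $p=2$, then $S^A(n,2)$ is wild if and only if $A$ is none of the algebras $N_m$, $Z_m$.
\end{theorem}

Tame tensor products were described by Leszczy\'nski and Skowro\'nski \cite{Le,LS}, so the new part of Theorem~\ref{two} is characteristic $2$. We do not treat the pair $(n,r)=(1,2)$, nor the degrees below $r_p$ for an arbitrary connected group.

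To prove Theorem~\ref{main} we pass to the top weight space of a cocharacter. This replaces $S(G,r)$ by an idempotent subalgebra, and $G$ by a group of semisimple rank at most one. In characteristic $0$ three cases remain, and each is wild in degree $5$. In characteristic $p$ we arrive at Theorem~\ref{known}. For Theorem~\ref{general} we use that wildness survives reduction modulo $p$, so that only the exceptions found in characteristic $0$ need further work. These come from preprojective algebras and from one tubular algebra. In small characteristic we degenerate to string algebras, as was done for $S^+(3,2)$ in \cite{ESY2}.

We note that Makedonskyi \cite{Mak} determined the complex Lie algebras whose category of all finite dimensional representations is wild. Theorem~\ref{main} concerns a single tensor power of a single representation, and its point is the uniform bound on the degree.

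Section~2 collects the criteria for wildness, and Section~3 the reductions for $S(G,r)$ and $S^A(n,r)$. Theorem~\ref{main} is proved in Section~4. Section~5 contains the wild cases of Theorems~\ref{general} and~\ref{two}, and Sections~6 and~7 the other cases. For background see \cite{Ringel} on algebras and \cite{Jantzen} on algebraic groups. All modules are finite dimensional, and a tame algebra is understood to have infinite type.

\section{Preliminaries on representation type}

A \emph{corner} of an algebra $\Lambda$ is a subalgebra $e\Lambda e$ with $e$ idempotent. If a quotient or a corner of $\Lambda$ is wild, or has infinite type, then the same holds for $\Lambda$; see \cite[Section~2]{ESY2}. We often view an algebra with a complete set of orthogonal idempotents as a category. Its full subcategories are then corners.

Let $X_{d,s}$ be the variety of $\Lambda$-module structures on $\K^d$ whose endomorphism algebra has dimension at least $s$. The \emph{number of parameters} is
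\[
\mu_\Lambda(d)=\max\{\dim X_{d,s}-d^2+s : X_{d,s}\neq\emptyset\}.
\]
It is the largest dimension of an algebraic family of $d$-dimensional modules in which each isomorphism class occurs finitely often. If $\Lambda$ is not wild, then $\mu_\Lambda(d)\le d$ for all $d$. If $\Lambda$ is wild, then $\mu_\Lambda(cd)\ge d^2$ for some $c$ and all $d$ \cite{Drozd,Geiss}. By the second Brauer--Thrall theorem \cite{Bautista,Bongartz}, $\Lambda$ has infinite type if and only if some $\mu_\Lambda(d)$ is positive.

The next two propositions are standard; compare \cite{dlP,DS}.

\begin{proposition}\label{fibres}
Let $F$ be an exact linear functor from $\Lambda'$-modules to $\Lambda$-modules that is finite-to-one on isomorphism classes. If $\Lambda'$ is wild, or has infinite type, then the same holds for $\Lambda$.
\end{proposition}

\begin{proof}
The functor is the tensor product with a bimodule that is projective over $\Lambda'$, so it preserves algebraic families. Hence $\mu_{\Lambda'}(d)\le\max_{e\le cd}\mu_\Lambda(e)$ for some constant $c$.
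\end{proof}

Suppose $\Lambda$ is graded by $\Z^k$ and the chosen idempotents have degree $0$. The \emph{covering} $\widetilde\Lambda$ has objects $e(g)$, for $e$ one of these idempotents and $g\in\Z^k$. The morphisms from $e(g)$ to $e'(g')$ are the elements of $e'\Lambda_{g'-g}e$.

\begin{proposition}\label{cover}\leavevmode
\begin{enumerate}
\item[(a)] If a finite full subcategory of $\widetilde\Lambda$ is wild, or has infinite type, then the same holds for $\Lambda$.
\item[(b)] Let $\Lambda\subset\End(M)$ be normalized by a torus $T\subset\GL(M)$. If the algebra generated by $\Lambda$ and $T$ is wild, then $\Lambda$ is wild.
\item[(c)] If a finite group $\Sigma$ of order invertible in $\K$ acts on $\Lambda$, then $\Lambda$ and $\Lambda\rtimes\Sigma$ have the same representation type.
\end{enumerate}
\end{proposition}

\begin{proof}
An indecomposable graded module is indecomposable as a module, and its grading is unique up to isomorphism and shift \cite{GG}. So Proposition~\ref{fibres} applies to the forgetful functor on graded modules supported in a finite set of degrees. These are the modules over a finite dimensional algebra, which has the subcategory in (a) as a corner when the set is big enough. In (b), the modules over the larger algebra are $\Lambda$-modules graded by the weights of $T$ on $M$. In (c), apply Proposition~\ref{fibres} to induction and to restriction. Every module is a direct summand of its image under the composite of these two functors.
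\end{proof}

The following is the semicontinuity argument of Geiss \cite{Geiss}, carried out over $\Z$.

\begin{proposition}\label{modp}
Let $\Lambda$ be a ring that is free of finite rank over $\Z$. If $\Lambda\otimes\mathbb C$ is wild, or has infinite type, then the same holds for $\Lambda\otimes\K$.
\end{proposition}

\begin{proof}
Consider the projective $\Z$-scheme of quotient modules of $\Lambda^d$ that are locally free of rank $d$. Let $Y_{d,s}$ be the closed subset where the quotient has an endomorphism algebra of dimension at least $s$. A geometric fibre of $Y_{d,s}$ is the quotient, by a free action of $\GL_d$, of the variety of points of $X_{d,s}$ with a generating $d$-tuple. It therefore has the same dimension as $X_{d,s}$. Fibre dimension is upper semicontinuous for proper maps, so $\mu_{\Lambda\otimes\K}(d)\ge\mu_{\Lambda\otimes\mathbb C}(d)$.
\end{proof}

The path algebra of a connected quiver is wild unless its graph is Dynkin or extended Dynkin. The \emph{separated quiver} of $\Lambda$ has two vertices $x'$, $x''$ for each vertex $x$, and an arrow $x'\to y''$ for each arrow $x\to y$. If it contains an extended Dynkin graph, then $\Lambda$ has infinite type. If some component contains such a graph properly, then $\Lambda$ is wild. We also use that $\K[x,y]/(x^3,x^2y,y^2)$ is wild \cite{RingelLocal}.

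Our last test is one of the staircase algebras of \cite{Boos}. Give $\mathbb N^2$ the product order, and put
\[
\cS=\{(k,l)\in\mathbb N^2: l\le2,\ k+l\le3\}.
\]

\begin{proposition}\label{stair}
The incidence algebra of a finite poset containing $\cS$ as a full subposet is wild.
\end{proposition}

\begin{proof}
The incidence algebra of $\cS$ is a corner, and it is defined by three commutativity relations. On the dimension vector
\[
x=\begin{smallmatrix}2&4&4&2\\4&4&2&\\3&2&&\end{smallmatrix}\qquad(\text{rows } l=0,1,2)
\]
its Tits form takes the value $89-114+24=-1$. Counting variables and equations, the modules of dimension vector $tx$ depend on at least $t^2$ parameters.
\end{proof}

\section{Schur algebras of groups and of algebras}

\subsection{The algebras $S(G,r)$}

For a rational $G$-module $M$, let $\Lambda(M)$ be the span of $G$ in $\End(M)$. Thus $S(G,r)=\Lambda(V^{\otimes r})$. We call $M$ \emph{wild} if $\Lambda(M)$ is wild. We write $M\succeq M'$ if $M'$ is a subquotient of a direct sum of copies of $M$, that is, if $M'$ is a $\Lambda(M)$-module. This relation is compatible with tensor products.

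For a cocharacter $\chi$ of $G$, let $G^\chi$ be its centralizer, and let $M^\chi$ be the weight space of $M$ for the largest weight of $\chi$. Then $M^\chi$ is a $G^\chi$-module, and $(M\otimes M')^\chi=M^\chi\otimes M'^\chi$.

\begin{proposition}\label{reduce}
Let $G$ be connected. Each of the following conditions implies that $M$ is wild.
\begin{enumerate}
\item[(a)] $M^*$ is wild, or $M\succeq M'$ with $M'$ wild.
\item[(b)] The $G^\chi$-module $M^\chi$ is wild.
\item[(c)] $M$ is wild for the group generated by the image of $G$ and a torus in $\GL(M)$ that normalizes it.
\item[(d)] $p=0$ and $M=M'\otimes Y$, with $M'$ wild and $Y\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), $\Lambda(M^*)$ is the opposite of $\Lambda(M)$, and $\Lambda(M')$ is a quotient of $\Lambda(M)$.

For (b), let $U^+$ and $U^-$ be the subgroups contracted by $\chi$ and by $\chi^{-1}$. The set $U^-G^\chi U^+$ is dense in $G$ \cite[2.1.8]{CGP}, so it spans $\Lambda(M)$. The projection $e$ onto $M^\chi$ lies in the span of $\chi(\K^*)$. We have $u^+e=e=eu^-$ for $u^\pm\in U^\pm$. Hence $e\Lambda(M)e=\Lambda(M^\chi)$.

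Part (c) is Proposition~\ref{cover}(b). In (d), every module $X$ is a direct summand of $X\otimes Y\otimes Y^*$, so Proposition~\ref{fibres} applies to $X\mapsto X\otimes Y$.
\end{proof}

\subsection{The algebras $S^A(n,r)$}

The symmetric tensors of a vector space are spanned by the elements $g^{\otimes r}$, with $g$ in any dense subset. So $S^A(n,r)=S(\GL_n(A),r)$, where $\GL_n(A)$ acts on $M_n(A)$ by left multiplication. We write $\Gamma^rA=S^A(1,r)$.

\begin{proposition}\label{basic}
Let $A$ be a basic algebra.
\begin{enumerate}
\item[(a)] If $B$ is a quotient of $A$, then $S^B(n,r)$ is a quotient of $S^A(n,r)$.
\item[(b)] If $m\le n$, then $S^A(m,r)$ is a corner of $S^A(n,r)$. The two are Morita equivalent if $m\ge r$.
\item[(c)] $\Gamma^{r-1}A$ is a quotient of $\Gamma^rA$.
\item[(d)] If $p$ is large, then $S^A(r,r)$ has the same representation type as $A^{\otimes r}$.
\item[(e)] If $A$ is defined by monomial relations and $S^A(n,r)$ is wild, or has infinite type, in characteristic $0$, then the same holds in every characteristic.
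\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from the description by the elements $g^{\otimes r}$. In (b) use $e^{\otimes r}$, for $e\in M_n(\K)$ an idempotent of rank $m$. For $m\ge r$ this idempotent generates the unit ideal already in the subalgebra $S(n,r)$. Part (c) holds because $A$ has a one-dimensional module.

The idempotent of weight $(1,\dots,1)$ cuts out of $S^A(r,r)$ the wreath product $A^{\otimes r}\rtimes\Sigma_r$ \cite[Section~5]{EK}. For large $p$ it generates the unit ideal in $S(r,r)$, so (d) follows from Proposition~\ref{cover}(c).

In (e), the $\Sigma_r$-orbit sums of tensors of basis elements span an integral form of $S^A(n,r)$, and Proposition~\ref{modp} applies.
\end{proof}

Now let $A$ have radical square zero and quiver $Q$. A \emph{weight} is a vector $\lambda\in\mathbb N^{Q_0}$ with sum $r$. We write it as a word, so that $112$ means $\lambda_1=2$, $\lambda_2=1$. A vector $k\in\mathbb N^{Q_1}$ is \emph{admissible} for $\lambda$ if, for each vertex $i$, the sum of the $k_\alpha$ over the arrows starting at $i$ is at most $\lambda_i$.

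For admissible $k$, let $\xi_{\lambda,k}$ be the orbit sum of a tensor that starts at $\lambda$ and has $k_\alpha$ factors $\alpha$ for each arrow $\alpha$, the other factors being primitive idempotents. It ends at the weight $\lambda[k]$ obtained by moving $k_\alpha$ letters along each $\alpha$. These elements form a basis of $\Gamma^rA$, and
\begin{equation}\label{mult}
\xi_{\lambda[k],l}\;\xi_{\lambda,k}=\prod_\alpha\binom{k_\alpha+l_\alpha}{k_\alpha}\,\xi_{\lambda,k+l},
\end{equation}
where the right side is zero if $k+l$ is not admissible. Indeed, the coefficient counts the choices of the factors that are moved first. It follows that the vertices of the quiver of $\Gamma^rA$ are the weights. Each arrow moves one letter, or $p^j$ letters if $p>0$, along a single arrow of $Q$.

\begin{proposition}\label{pieces}\leavevmode
\begin{enumerate}
\item[(a)] Let $p$ be large. A covering of $\Gamma^rA$ contains, as a full subcategory, the incidence algebra of the poset of vectors admissible for $\lambda$.
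\item[(b)] In every characteristic, $\Gamma^rN_{m+1}$ is a full subcategory of a covering of $\Gamma^rZ_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), give $\xi_{\lambda,k}$ degree $k$, and take the object $\lambda[k]$ in degree $k$ for each admissible $k$. The coefficients in \eqref{mult} disappear when $\xi_{\lambda,k}$ is multiplied by $\prod k_\alpha!$.

For (b), grade by the number of letters moved along $m\to1$. Send a weight $\nu$ of $N_{m+1}$ to the weight $(\nu_1+\nu_{m+1},\nu_2,\dots,\nu_m)$ in degree $\nu_{m+1}$. A basis morphism starting there ends at another such object exactly when it moves at most $\nu_1$ letters from the vertex $1$. So the bases correspond, and the products agree by \eqref{mult}.
\end{proof}

Finally let $r=p=2$, $n\ge2$, and let $A$ be any basic algebra with primitive idempotents $e_i$. Put $\cW=A^{\otimes2}\rtimes\langle\sigma\rangle$, where $\sigma$ swaps the factors. By \cite[Section~5]{EK}, $S^A(n,2)=\End_\cW((A^n)^{\otimes2})$. So $S^A(n,2)$ is Morita equivalent to the category of the right $\cW$-modules
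\[
P_{ij}=(e_i\otimes e_j)\cW,\qquad F_i=(1+\sigma)P_{ii},
\]
where $P_{ij}\cong P_{ji}$. Its morphism spaces are
\begin{equation}\label{homs}
\begin{aligned}
\Hom(P_{ij},P_{kl})&=(e_k\otimes e_l)\cW(e_i\otimes e_j), &
\Hom(F_i,P_{kl})&\cong e_kAe_i\otimes e_lAe_i,\\
\Hom(P_{kl},F_i)&\cong e_iAe_k\otimes e_iAe_l, &
\Hom(F_i,F_j)&\cong(e_jAe_i\otimes e_jAe_i)^{\sigma}.
\end{aligned}
\end{equation}
Let $d\colon F_i\to P_{ii}$ be the inclusion, and let $u\colon P_{ii}\to F_i$ be multiplication by $1+\sigma$. Then $ud=0$ and $du=1+\sigma$. An arrow $\alpha\colon i\to j$ gives a map $f_\alpha=\alpha\otimes\alpha\colon F_i\to F_j$. Maps are composed from right to left.

\section{Connected groups of wild representation type}

In this section we prove Theorem~\ref{main}. Its last assertion follows from Theorem~\ref{known}(a) for $p>0$. For $p=0$ it follows from the tameness of $\Gamma^4N_3$, proved in Section~\ref{preproj}, since the unit group of $N_3$ has a unipotent radical of dimension two. We write $L(m)$ for the simple $\SL_2$-module of highest weight $m$.

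\subsection{Characteristic zero}

Write $G=H\ltimes U$, with $H$ reductive and $U$ the unipotent radical. Let $H'$ be the derived group of $H$, and let $\fu$ be the Lie algebra of $U$. The algebra $\Lambda(M)$ is generated by the images of $H$ and $\fu$, and its radical $J$ is generated by the image of $\fu$.

Suppose $\Lambda(M)$ is generated by $H$ and one element $X\in\fu$ such that $\K X$ is $H$-stable. Then $J=X\Lambda(M)=\Lambda(M)X$. For an indecomposable projective $P$, on either side, $J^kP/J^{k+1}P$ is the image of $P/JP$ under $X^k$, so it is simple or zero. Thus $\Lambda(M)$ is a Nakayama algebra. In particular $S(G,r)$ has finite type if $\dim U\le1$.

From now on $\dim U\ge2$. By Proposition~\ref{reduce}(d) it is enough to show that $V^{\otimes5}$ is wild.

Recall that the tensor product of two simple $H$-modules is generated by the product of a highest weight vector of one and a lowest weight vector of the other. This has the following consequence.

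\begin{itemize}
\item[$(*)$] Let $V_1$, $V_2$ be simple $H$-modules with highest weight vectors $v_1$, $v_2$, and let $W\subset\Hom(V_1,V_2)$ be a submodule. Let $\phi(w)$ be the coefficient of $v_2$ in $wv_1$. Then $\phi$ generates $W^*$.
\end{itemize}

Consider the non-split $G$-modules $E$ of length two with $V\succeq E$. They exist because $U$ acts nontrivially on $V$. As an $H$-module, $E=V_1\oplus V_2$, where $V_2$ is the socle. The image of $\fu$ is a nonzero $H$-submodule $W$ of $\Hom(V_1,V_2)$. If $\dim W=1$, then $W$ is spanned by an $H'$-isomorphism, and $\fu$ acts through a linear form $x_E$ that is defined up to a scalar. There are three cases.

\subsubsection{Some $E$ has $\dim W\ge2$}

We show that $E^{\otimes5}$ is wild. Replace $G$ by its image in $\GL(E)$. By Proposition~\ref{reduce}(c) we may enlarge $H$ by the torus that acts by independent scalars on $V_1$ and $V_2$.

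By $(*)$, $\phi$ is not $H'$-invariant. So for some simple root $\alpha$ it is not invariant under the corresponding $\mathfrak{sl}_2$. Choose a cocharacter $\chi$ of $H$ that vanishes on $\alpha$, is positive on the other simple roots, and gives $v_1$ and $v_2$ the same weight. Then $E^\chi=V_1^\chi\oplus V_2^\chi$. The dual of the image of $\operatorname{Lie}U^\chi$ in $\Hom(V_1^\chi,V_2^\chi)$ is the $\mathfrak{sl}_2$-module generated by $\phi$, so it has dimension at least two.

By Proposition~\ref{reduce}(a),(b) we may therefore assume that
\[
H'=\SL_2,\qquad V_1=L(a),\qquad V_2=L(b),\qquad a\le b.
\]
A simple $H$-submodule of $E^{\otimes5}$ is then determined, up to isomorphism, by its highest weight and by the number of tensor factors $V_2$.

The module $\Hom(V_1,V_2)$ is multiplicity free, with highest weights $b-a,b-a+2,\dots,b+a$. Let $j\ge1$ be the largest weight of $W$, and put $t=(b-a+j)/2$, so that $1\le t\le b$. A nonzero vector of weight $-j$ in $W$ does not kill $v_1$, by the fact recalled before $(*)$. Since $Wv_1$ is stable under raising operators, it contains the weight vectors of $V_2$ of weight $b-2\delta$ for $0\le\delta\le t$.

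\medskip
\emph{Suppose first that $j\ge2$.} Let $X_i$ be the simple module of highest weight $a+4b-2i$ with four factors $V_2$. Let $Y_i$ be that of highest weight $5b-2i$ with five such factors. For $i=0,1$ choose a simple submodule $L(c)\subset V_2^{\otimes4}$ with $c=4b-2i\ge2$, and a highest weight vector $z$ in it. In $E\otimes L(c)$ the vector $v_1\otimes z$ generates a copy of $X_i$ over $H$.

If $v\in V_2$ is nonzero of weight $b-2\delta$ and $\delta\le c$, then $v\otimes z$ has a nonzero Clebsch--Gordan component in $L(b+c-2\delta)$. So the quiver of $\Lambda(E^{\otimes5})$ has arrows
\[
X_i\to Y_{i+\delta}\qquad(i=0,1;\ \ 0\le\delta\le\min(t,2)).
\]
If $t\ge2$, these form a cycle with further edges attached in the separated quiver. If $t=1$, then $a=b$ and $j=2$. The same argument for $E^*$ gives an arrow $X_1\to Y_0$, and again we have a cycle with a further edge. In both cases $E^{\otimes5}$ is wild.

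\medskip
\emph{Now suppose that $j=1$.} Then $W=L(1)$ and $b=a+1$. Let $w_\pm$ be a weight basis of $W$, with $w_+v_1=v_2$, and put $v_2'=w_-v_1\neq0$. Let $P\subset E^{\otimes5}$ be generated by $z=v_1^{\otimes3}\otimes v_2^{\otimes2}$. It is a quotient of $\operatorname{Sym}(W)\otimes L(m)$, where $m=5b-3\ge2$.

The structure of this module is well known (compare \cite{SS}), and we check what is needed. Realize $L(m)$ as the forms of degree $m$ in $y_\pm$, and put $\Delta=w_+y_--w_-y_+$. As an $H$-module, $\operatorname{Sym}(W)\otimes L(m)$ is the multiplicity free sum of the modules $Y_{k,l}\cong L(m+k-l)$, for $k\ge0$ and $0\le l\le m$. Here $Y_{k,l}$ has degree $k+l$ in $W$ and highest weight vector $h=\Delta^lw_+^ky_+^{m-l}$.

We have $WY_{k,l}\subset Y_{k+1,l}\oplus Y_{k,l+1}$, and $w_+h$ generates the first summand. For $l<m$ the vector $w_-h$ is not proportional to the lowering of $w_+h$, which involves $y_-$ outside $\Delta^l$. So the second summand is reached as well. Therefore $\Lambda(P)$ is Morita equivalent to the incidence algebra of the set of those $(k,l)$ for which $Y_{k,l}$ survives in $P$. This set is closed downwards in $\mathbb N^2$.

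By Proposition~\ref{stair} it remains to see that $Y_{3-l,l}$ survives for $l=0,1,2$. On $V_2\otimes V_2$ take the linear form $\omega=v_2'^*\otimes v_2^*-v_2^*\otimes v_2'^*$, written in the dual weight basis. Define a linear form on $V_2^{\otimes5}$ by using $\omega$ on the pairs of positions $(i,i+3)$ for $1\le i\le l$, and $v_2^*$ on the other positions. It is a lowest weight vector of weight $-(5b-2l)$, and it is nonzero on $w_+^{3-l}w_-^lz$. So $L(5b-2l)$ occurs in degree three of $P$, as required.

\subsubsection{Two of the forms $x_E$ are independent}

Let $x_E$ and $x_{E'}$ be independent, and let $\chi$ be a regular dominant cocharacter of $H'$. Then $G^\chi=T\ltimes U^\chi$, with $T$ a maximal torus, and $E^\chi$, $E'^\chi$ have dimension two. The two forms are $H'$-invariant, so they remain independent on $\operatorname{Lie}U^\chi$. Hence $(E^{\otimes3}\otimes E'^{\otimes2})^\chi$ has the submodule
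\[
\operatorname{Sym}^3E^\chi\otimes\operatorname{Sym}^2E'^\chi\cong\K[X,Y]/(X^4,Y^3).
\]
On it the image of $\operatorname{Lie}U^\chi$ is $\K X+\K Y$, and $T$ is diagonal in the basis of monomials. Adjoin the torus that rescales $X$ and $Y$. The resulting algebra is the incidence algebra of $\{0,1,2,3\}\times\{0,1,2\}$. By Propositions~\ref{stair} and~\ref{reduce}, $V^{\otimes5}$ is wild.

\subsubsection{Every $E$ has $\dim W=1$, and all $x_E$ are proportional}

Let $\fu_0\ne0$ be the common kernel of the forms $x_E$, and let $\K X$ be an $H$-stable complement. As $\fu_0$ kills all $\Lambda(V)$-modules of length two, it lies in the square of the radical of $\Lambda(V)$. So $\Lambda(V)$ is generated by $H$ and $X$, and is a Nakayama algebra.

Choose a $\Lambda(V)$-module $M$ of least length that is not killed by $\fu_0$. It is uniserial, so
\[
M=V_0\oplus XV_0\oplus\dots\oplus X^mV_0
\]
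for a simple $H$-module $V_0$ and some $m\ge2$. By minimality, $\fu_0$ acts through maps $V_0\to X^mV_0$. Take $\chi$ as in the previous case. Then $M^\chi\cong\K[X]/(X^{m+1})$, and $(*)$ shows that the image of $\operatorname{Lie}U^\chi$ is $\K X+\K X^m$.

So $(M^\chi)^{\otimes5}=\K[X_1,\dots,X_5]/(X_i^{m+1})$, and $\operatorname{Lie}U^\chi$ acts through $s_1=\sum X_i$ and $s_m=\sum X_i^m$. The torus $T$ acts by a scalar in each degree. Adjoin the torus that defines the grading, and take the corner given by the degrees $0$, $m$ and $m+1$. Its radical is spanned by
\[
s_1^m,\ s_m\colon0\to m,\qquad s_1\colon m\to m+1,\qquad s_1^{m+1},\ s_1s_m\colon 0\to m+1.
\]
The last two maps are independent, because $s_1s_m\ne0$ and only $s_1^{m+1}$ contains the monomial $X_1^{m-1}X_2X_3$. The corner is thus the path algebra of $\bullet\rightrightarrows\bullet\to\bullet$, which is wild. This proves Theorem~\ref{main}(a).

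\subsection{Positive characteristic}

The representations of a torus are semisimple, so assume that $G$ is not a torus. Let $r\ge r_p=\max(p^2,12)$.

Suppose $G$ is solvable. Then $V$ has a non-split subquotient $E$ of dimension two. The image of $G$ in $\GL(E)$ is triangular, connected and not a torus, so it contains all unipotent triangular matrices. It is normalized by the diagonal torus, and together they generate a Borel subgroup. By Theorem~\ref{known}(b), $S^+(2,r)$ is wild. Hence $S(G,r)$ is wild, by Proposition~\ref{reduce}(a),(c).

Suppose $G$ is not solvable. Then $V$ has a composition factor of dimension greater than one. Replacing $V$ by it, we may assume that $V$ is simple and $G$ is reductive. The highest weight of $V$ takes a value $m>0$ on some simple coroot $\alpha^\vee$. Let $\chi$ vanish on $\alpha$ and be positive on the other simple roots. Then $V^\chi$ has a composition factor on which the corresponding $\SL_2$ acts as on $L(m)$, and the centre of $G^\chi$ acts by scalars. So we may assume that $G=\SL_2$ and $V=L(m)$.

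Write $m=m'+p^em''$, with $0\le m'<p^e$ and $1\le m''<p$. By Steinberg's theorem, $L(m)=L(m')\otimes L(m'')^{[e]}$, where $[e]$ denotes the $e$th Frobenius twist. Since $L(m')$ is self-dual, $L(m')^{\otimes2}\succeq\K$. Therefore
\[
L(m)^{\otimes r}\succeq Y\otimes\bigl(L(m'')^{\otimes r}\bigr)^{[e]},
\]
with $Y=\K$ for even $r$ and $Y=L(m')$ for odd $r$. The module $Y$ is simple over the $e$th Frobenius kernel, so the exact functor $X\mapsto Y\otimes X^{[e]}$ is fully faithful. By Proposition~\ref{fibres} we may assume that $1\le m<p$.

We have $\Lambda(L(1)^{\otimes s})=S(2,s)$, so Theorem~\ref{known}(a) settles $m=1$. Let $2\le m<p$. Then $L(m)$ is a Weyl module. By the Clebsch--Gordan formula for characters, $L(m)^{\otimes2}$ has the composition factors $L(0)$ and $L(2)$. Likewise $L(m)^{\otimes3}$ has every $L(i)$ with $i\le3m$ and $i\equiv m\pmod 2$ as a composition factor. For $s<p$ the module $L(1)^{\otimes s}$ is semisimple. Hence $L(m)^{\otimes2}\succeq L(1)^{\otimes2}$, and
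\[
L(m)^{\otimes3}\succeq
\begin{cases}
L(1)^{\otimes3}&\text{if $p\ge5$ and $m$ is odd},\\
L(1)^{\otimes4}&\text{if $p\ge5$ and $m$ is even},\\
L(1)^{\otimes2}&\text{if $p=3$}.
\end{cases}
\]
Thus $L(m)^{\otimes r}\succeq L(1)^{\otimes s}$ with $s\ge r$, except that $s=r-1$ when $p=3$ and $r$ is odd. In that case $r\ge13$. So $s\ge r_p$ always, and Theorem~\ref{known}(a) completes the proof of Theorem~\ref{main}(b).

\section{Generalized Schur algebras of wild representation type}

Let $A\neq\K$ be basic and connected, and suppose it is none of the algebras $N_m$, $Z_m$. Either two arrows of its quiver have a common source or target, or $A$ is a Nakayama algebra with a nonzero path of length two. So $A$ or its opposite has a quotient $B$ of one of the following forms.
\begin{enumerate}
\item[(I)] $B$ is connected with radical square zero, and has exactly two arrows, which have the same source.
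\item[(II)] $B=\K[x]/(x^3)$.
\item[(III)] $B$ has two arrows $\alpha\colon1\to2$ and $\beta\colon2\to3$, and $\beta\alpha$ is its only nonzero path of length at least two. The vertices $1$ and $3$ may coincide.
\end{enumerate}
We use Proposition~\ref{basic} without further comment.

\subsection{The algebras $\Gamma^rA$}\label{wildone}

We first show that $\Gamma^3B$ is wild in characteristic $0$. It follows that $\Gamma^rA$ is wild for all $r\ge3$ and all $p$.

In case (I), let $\lambda$ consist of three copies of the common source. The admissible vectors form the poset $\{(k,l):k+l\le3\}$, and Propositions~\ref{pieces}(a) and~\ref{stair} apply.

In case (II), let $s_1$ and $s_2$ be the first two power sums in $\Gamma^3B\subset\K[x_1,x_2,x_3]/(x_i^3)$. The elements $1,s_1,s_1^2,s_2,s_1^3,s_1s_2$ form a basis of the part of degree at most three. So $\Gamma^3B$ has the wild quotient $\K[x,y]/(x^3,x^2y,y^2)$.

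In case (III), grade by the numbers of arrows $\alpha$ and $\beta$. In the covering take the weights $112$, $122$, $113$, $123$, $222$ in the degrees $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(2,0)$. The morphisms from $112$ to $123$ have as a basis the orbit sums of $\beta\alpha\otimes e_1\otimes e_2$ and $\alpha\otimes e_1\otimes\beta$. The path through $122$ is their sum, and the path through $113$ is the second of them. The path $112\to122\to222$ is nonzero, and all other nonzero morphism spaces have dimension one. We obtain the path algebra of a square with one further arrow attached, which is wild. For three distinct vertices this is the case $S^+(3,3)$ of \cite{ESY2}.

Next consider $N_m$. In each row of the following table, the listed arrows form a connected subgraph of the separated quiver of $\Gamma^rN_m$ that properly contains an extended Dynkin graph.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
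\begin{tabular}{c|c|c|l}
$m$&$r$&$p$&arrows\\ \hline
5&3&any&$223\to233,224$;\quad $133\to233,134$;\quad $124\to224,134,125$\\
4&4&any&$1223\to1233,1224,2223$;\quad $1133\to1233,1134$;\quad $1124\to1224,1134$\\
4&3&3&$123\to133,124,223$;\quad $222\to223,333$;\quad $233\to333,234$;\\
&&&$224\to234$;\quad $134\to234$;\quad $114\to124$\\
3&3&2&$122\to123,133,222$;\quad $113\to123,223$;\quad $123\to223,133$\\
3&4&3&$1112\to1122,1113,2222$;\quad $1222\to2222,1333,1223$;\quad $1123\to1223$
\end{tabular}
\end{center}
Moreover $\Gamma^5N_3$ is wild by Theorem~\ref{main}(a), in characteristic $0$ and hence in every characteristic. Wildness persists when $m$ or $r$ increases. By Proposition~\ref{pieces}(b) it passes from $N_{m+1}$ to $Z_m$. This gives all the wild cases of Theorem~\ref{general} with $n=1$, apart from $N_2$ and $Z_1$. These two are covered by Theorem~\ref{known}(b) and by Section~\ref{local}.

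\subsection{The algebras $S^A(n,r)$ with $n\ge2$ and $r\ge3$}\label{wildtwo}

We may take $n=2$. Suppose first that $p=0$ and that $A$ has radical square zero. Write $A=A_0\oplus A_1$, with $A_1$ the radical. This grades $S^A(2,r)$.

The part of degree $0$ is semisimple. Its simple modules are indexed by $Q_0$-tuples of partitions with at most two rows and total size $r$. The part of degree $1$ is $\Gamma^{r-1}M_2(A_0)\otimes M_2(A_1)$. So the Pieri rule gives the following arrows. For each tuple $\nu$ of size $r-1$ and each arrow $i\to j$ of $Q$, there is an arrow from every tuple obtained by adding a box to $\nu_i$ to every tuple obtained by adding a box to $\nu_j$.

For $A=Z_1$, the vertex $(r-1,1)$ has two loops and an arrow to $(r)$. Hence the algebra is wild.

For $A=N_2$ and $r\ge4$, the vertex $((r-2,1),(1))$ has arrows to four different vertices. One of them, $((r-2),(2))$, also receives an arrow from $((r-1),(1))$. Hence the algebra is wild. Every $A$ has $Z_1$ or $N_2$ as a quotient, so $S^A(2,r)$ is wild for all $r\ge4$ and all $p$.

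Let $r=3$. By Section~\ref{wildone} and the case $Z_1$, only $N_m$ and $Z_m$ with $m\ge2$ remain. The arrow $1\to2$ gives arrows from each of $((2),(1))$ and $((1,1),(1))$ to each of $((1),(2))$ and $((1),(1,1))$. This is a cycle in the separated quiver, so the algebra has infinite type. If $A\ne N_2$, then an arrow starts at the vertex $2$. It gives a third arrow from $((2),(1))$, so the algebra is wild, and this holds for every $p$.

\subsection{The algebra $S^{N_2}(2,3)$ in characteristics $2$ and $3$}\label{small}

The algebra $M_2(N_2)$ consists of block triangular $4\times4$ matrices. So $S=S^{N_2}(2,3)$ is a subalgebra of $S(4,3)=\End_{\Sigma_3}((\K^4)^{\otimes3})$. We view it as a category whose objects are the weight spaces, which are permutation modules for $\Sigma_3$. Call $\lambda_3+\lambda_4$ the \emph{level} of the weight $\lambda$.

The algebra $S$ is spanned by those elements of Green's basis that move no tensor factor from the second block to the first. So no morphism lowers the level, and $S$ contains every $\Sigma_3$-map whose source has level $0$ or whose target has level $3$. Put $\sigma=(12)$ and $\sigma'=(23)$. We use the following weight spaces.
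\begin{center}
\begin{tabular}{c|ccccccc}
name&$E$&$D$&$F$&$P$&$P'$&$D'$&$E'$\\ \hline
$\lambda_1\lambda_2\lambda_3\lambda_4$&3000&2100&2010&1110&1011&0021&0030
\end{tabular}
\end{center}
Here $E=E'=\K$ and $P=P'=\K\Sigma_3$, while $D$, $F$, $D'$ are copies of $(1+\sigma)\K\Sigma_3$. The morphisms $P\to P$, $P'\to P'$ and $P\to P'$ are spanned by the left multiplications by $\{1,\sigma\}$, $\{1,\sigma'\}$ and $\{1,\sigma,\sigma',\sigma'\sigma\}$, respectively. The spaces of morphisms $F\to F$, $F\to P$, $P\to F$ and $F\to P'$ have dimensions $1$, $1$, $1$ and $2$.

\medskip
\emph{Let $p=2$.} Take the corner on $E,F,P,P',E'$, which has dimension $22$. Define the following maps:
\begin{itemize}
\item $d\colon F\to P$ is the inclusion, and $u\colon P\to F$ is multiplication by $1+\sigma$;
\item $c\colon P\to P'$ is the identity, and $\varepsilon\colon P'\to P'$ is multiplication by $1+\sigma'$;
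\item $x\colon E\to F$ sends $1$ to the sum of the group elements;
\item $h\colon P'\to E'$ is the augmentation, and $g\colon F\to E'$ is defined by $gu=hc$.
\end{itemize}
They satisfy
\[
ud=0,\quad \varepsilon^2=0,\quad h\varepsilon=0,\quad \varepsilon cdx=0,\quad gu=hc.
\]
Modulo these relations, the nontrivial paths are
\[
x,\ dx,\ cdx,\ gx;\qquad d,\ cd,\ \varepsilon cd,\ g;\qquad u,\ du,\ gu,\ c,\ \varepsilon c,\ cdu,\ \varepsilon cdu;\qquad \varepsilon,\ h.
\]
These $17$ maps are linearly independent, so we have a presentation of the corner. Give $u,d,h,\varepsilon$ degree $1$ and the other arrows degree $0$. In the covering, the full subcategory on the objects of
\[
P(0),\ E(1)\ \longrightarrow\ F(1)\ \longrightarrow\ E'(1),\ P(2),\qquad P(2)\to P'(2)
\]
is the path algebra of this tree. It properly contains $\widetilde D_4$, so $S$ is wild.

\medskip
\emph{Let $p=3$.} Decompose $P=P_+\oplus P_-$ by the idempotents $(1\pm\sigma)/2$, and $P'=P'_+\oplus P'_-$ by $(1\pm\sigma')/2$. Each of the four spaces of morphisms in $S$ from a summand of $P$ to a summand of $P'$ has dimension one. Since $\sigma$ and $\sigma'$ agree modulo the radical of $\K\Sigma_3$, the maps $P_+\to P'_+$ and $P_-\to P'_-$ are isomorphisms of $\Sigma_3$-modules. We use them to identify these modules.

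The algebra $\K\Sigma_3$ is a Nakayama algebra with two simple modules and Loewy length three, and we grade it by path length. The modules $D$, $P_+$, $P'_+$, $D'$ are projective covers of the trivial module $E$. The map $D\to E$ has degree $0$, and the map $E\to D$ has degree $2$. The maps between non-isomorphic indecomposable projectives are unique up to scalars and have degree $1$. Hence the corner on $E,D,P_\pm,P'_\pm,D'$ is spanned by homogeneous maps, and is graded.

Its covering contains three paths with nonzero composites:
\begin{align*}
&D(0)\to E(0)\to D(2)\to P_+(2),\\
&D(0)\to P_-(1)\to P'_-(1),\\
&D(0)\to P'_+(0)\to D'(0).
\end{align*}
There are no further morphisms among these eight objects. Indeed, morphisms lower neither level nor degree. There are none between the two summands of $P$, or of $P'$, and every nonzero map from $E$ to a projective has degree $2$. We obtain the path algebra of a tree that properly contains $\widetilde E_6$, so $S$ is wild.

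\subsection{The algebras $S^A(2,2)$ in characteristic $2$}

We show that $S^B(2,2)$ is wild for the algebras $B$ of (I)--(III).

Suppose $B$ has fewer than three vertices. It is enough to see that $B\otimes B$ is wild in characteristic $0$. In case (I), a vertex of its separated quiver lies on four edges, two of which are parallel. In case (II), $B\otimes B=\K[x,y]/(x^3,y^3)$, which has the wild quotient $\K[x,y]/(x^3,x^2y,y^2)$.

In case (III), a covering of $B\otimes B$ contains $\widetilde B\otimes\widetilde B$. Here $\widetilde B$ has objects $i\in\Z$ and arrows $i\to i+1$, and its only longer nonzero paths are $i\to i+2$ for odd $i$. The full subcategory on the objects of
\begin{gather*}
(1,1)\to(2,1)\to(2,2)\to(2,3),\\
(2,1)\to(3,1)\leftarrow(3,0)\to(4,0)\leftarrow(4,-1)\to(5,-1)\leftarrow(5,-2)
\end{gather*}
is the path algebra of this tree, which properly contains $\widetilde E_8$.

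Now suppose $B$ has three vertices. We read off the following corners from \eqref{homs}.

In case (I), with arrows $\alpha\colon1\to2$ and $\beta\colon1\to3$, take $P_{11},F_1,F_2,F_3,P_{23}$. This corner has arrows $u$, $d$, $f_\alpha$, $f_\beta$ and $\alpha\otimes\beta\colon P_{11}\to P_{23}$, and the single relation $ud=0$. Give $u,d$ degree $1$ and the other arrows degree $0$. The covering contains the tree
\[
P_{11}(0)\to F_1(1)\to F_2(1),\ F_3(1),\ P_{11}(2),\qquad P_{11}(2)\to P_{23}(2).
\]

In case (III), take $F_1,P_{12},P_{22},F_2,F_3$. The arrows are $u$, $d$, $f_\alpha$, $f_\beta$, together with $x\colon F_1\to P_{12}$ and $b\colon P_{12}\to P_{22}$, which are given by $e_1\otimes\alpha$ and $\alpha\otimes e_2$. The relations are $ud=0$ and $bx=df_\alpha$. Give $u,d,x$ degree $1$ and the other arrows degree $0$. The covering contains the tree
\[
P_{12}(0)\to P_{22}(0),\qquad P_{22}(0),\ F_1(1)\to F_2(1)\to F_3(1),\ P_{22}(2).
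\]

In both cases the full subcategory is the path algebra of the tree, which properly contains $\widetilde D_4$. This proves the wild part of Theorem~\ref{two} for $p=2$. The assertion for $p\ne2$ is Proposition~\ref{basic}(b),(d).

\section{Finite and tame type: local, preprojective and tubular algebras}

For large $p$, formula \eqref{mult} presents $\Gamma^rN_m$ and $\Gamma^rZ_m$ as the type $A$ algebras that occur in higher Auslander--Reiten theory \cite{IO}. We only need the following special cases.

\subsection{The algebras $\Gamma^rZ_1$}\label{local}

By \eqref{mult}, $\Gamma^rZ_1$ is the divided power algebra in one variable, truncated above degree $r$. For large $p$ it is $\K[x]/(x^{r+1})$, which has finite type. For $r=p$ it is $\K[x,y]/(x^p,xy,y^2)$, and for $(p,r)=(2,3)$ it is $\K[x,y]/(x^2,y^2)$. These two algebras are special biserial with two loops, so they are tame.

For $p\ge3$ and $r=p+1$ the algebra is $\K[x,y]/(x^p,x^2y,y^2)$, which is wild. For $(p,r)=(2,4)$ its quiver has three loops, so it is wild. Wildness persists in higher degrees.

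\subsection{The algebras $\Gamma^rZ_2$ and $\Gamma^rN_3$ for large $p$}\label{preproj}

Number the weights of $Z_2$ by $0,\dots,r$, according to the number of letters $2$. By \eqref{mult}, $\Gamma^rZ_2$ is generated by arrows $i\rightleftarrows i+1$. The two cycles of length two at an inner vertex are equal, and the cycles at $0$ and $r$ vanish. So $\Gamma^rZ_2$ is a quotient of the preprojective algebra of type $A_{r+1}$. Both have dimension $\binom{r+3}{3}$, so they are isomorphic.

This algebra has finite type for $r=3$ and is tame for $r=4$; see \cite{GLS}. By Propositions~\ref{pieces}(b) and~\ref{cover}(a), $\Gamma^3N_3$ has finite type and $\Gamma^4N_3$ is not wild. The vectors admissible for $1122$ form the poset $\{0,1,2\}^2$. Its subposet $\{01,10,11,12,21\}$ has type $\widetilde D_4$, so $\Gamma^4N_3$ is tame.

\subsection{The algebras $\Gamma^3Z_3$, $\Gamma^3N_4$ and $S^{N_2}(n,3)$ for large $p$}

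Let $\Lambda=\Gamma^3Z_3$, graded by the number of letters moved. Index the arrows of $Z_3$ by their sources, so that $k$ is admissible for $\lambda$ when $k\le\lambda$. By \eqref{mult}, the sum of the coefficients of the elements $\xi_{\lambda,\lambda}$ is a Frobenius form on $\Lambda$, supported in degree $3$.

Let $\mathcal C$ be the component of the covering in which the degree of an object is congruent modulo $3$ to the sum of its letters. The Frobenius form gives natural isomorphisms $\mathcal C(x,y)^*\cong\mathcal C(y,\nu x)$, for an automorphism $\nu$ that raises degrees by $3$. Let $C$ be the full subcategory in degrees $0,1,2$. Morphisms have degrees between $0$ and $3$, so $\mathcal C$ is the repetitive category $\widehat C$. The algebra $\Lambda$ is its orbit algebra under the shift by $3$.

The objects of $C$ in degrees $1$ and $2$ form the hereditary algebra of type $\widetilde A_5$ with quiver
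\[
112\to122\leftarrow223\to233\leftarrow133\to113\leftarrow112.
\]
It has two tubes of rank $3$. The four objects in degree $0$ are one-point extensions of it. Those at $111$, $222$, $333$ use the two-dimensional modules
\[
(112\to122),\qquad(223\to233),\qquad(133\to113),
\]
which are the three simple regular modules of one of these tubes. That at $123$ uses a six-dimensional module on which all arrows are nonzero, and this is simple regular and homogeneous. So $C$ is a tubular extension of type $(2,3,6)$, that is, a tubular algebra \cite[Chapter~5]{Ringel}.

An orbit algebra of the repetitive category of a tubular algebra, under an infinite cyclic group acting freely with finitely many orbits, is tame \cite{Sk}. Hence $\Gamma^3Z_3$ is tame.

By Proposition~\ref{pieces}(b), $\Gamma^3N_4$ is not wild. It has infinite type, since the first row of the table in Section~\ref{wildone} gives a cycle in its separated quiver once $125$ is removed.

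The vectors admissible for the weight $123$ of $Z_3$ form a cube, whose incidence algebra is $N_2^{\otimes3}$. So $N_2^{\otimes3}$ is not wild. By Proposition~\ref{basic}(b),(d), neither is $S^{N_2}(n,3)$. For $n\ge2$ this algebra has infinite type by Section~\ref{wildtwo}, so it is tame.

\section{Finite and tame type: degenerations in small characteristic}

If an algebra has a degeneration of finite type, then it has finite type \cite{Gabriel}. If it has a degeneration that is not wild, then it is not wild \cite{Geiss}. A string algebra is not wild, and it has finite type exactly when it has no band \cite{BR}. We combine these results in the following form.

\begin{proposition}\label{degen}
Let $\Lambda$ be a quotient of $\K Q/J^N$, where $J$ is the arrow ideal, and give each arrow a weight in $\mathbb N$. Let $R$ be a set of paths, each of which equals in $\Lambda$ a possibly empty linear combination of paths of smaller total weight. Suppose $\K Q/(R,J^N)$ is a string algebra. Then $\Lambda$ is not wild. If the string algebra has no band, then $\Lambda$ has finite type.
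\end{proposition}

\begin{proof}
Filter $\Lambda$ by the spans of the paths of weight at most $k$. The associated graded algebra is a degeneration of $\Lambda$, and it is a quotient of $\K Q/(R,J^N)$.
\end{proof}

\subsection{The algebras $\Gamma^3Z_2$ and $\Gamma^3N_3$ in characteristic $3$}

The quiver of $\Gamma^3Z_2$ is $0\rightleftarrows1\rightleftarrows2\rightleftarrows3$, with two further arrows $0\to3$ and $3\to0$. By \eqref{mult}, all paths of length two that contain one of the further arrows vanish. So do $0\to1\to0$ and $3\to2\to3$. Moreover
\[
(1\to2\to1)=(1\to0\to1),\qquad(2\to1\to2)=(2\to3\to2).
\]
Give the two arrows between $1$ and $2$ weight $1$, and the others weight $0$. Let $R$ consist of the vanishing paths just listed and the left sides of the two equations. The paths of length two outside $R$ are those along the cycle
\begin{equation}\label{cycle}
0\to1\to2\to3\to2\to1\to0\to1.
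\end{equation}
So Proposition~\ref{degen} applies. The arrows from $0$ and $2$ to $1$ and $3$ form a cycle in the separated quiver. Hence $\Gamma^3Z_2$ is tame.

In $\Gamma^3N_3$, the cube of the radical is the sum of the socles of the projectives at $112$ and $122$. These two projectives are injective, by \eqref{mult}. Factoring out their socles removes only two indecomposable modules, so we may assume that all paths of length three vanish. Use the weights and the set $R$ induced by Proposition~\ref{pieces}(b). A path of length two then survives exactly when the numbers of letters $2$ along it follow \eqref{cycle}. We show that there is no band.

A band through $111$ contains the arrow $111\to112$. No other arrow ends at $112$, and only $112\to122$ ends at $122$. So the band must continue with $112\to122\to222$, which gives a path of length three. Thus no band passes through $111$, and dually none passes through $333$.

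A band through $233$ now contains $223\to233$. Read backwards, it is forced to contain $122\to222\to223\to233$, which is impossible. Dually no band passes through $112$. Each of the vertices $113$ and $133$ then has only one arrow left. So a band would have to go round the square on $122$, $222$, $123$, $223$. But $122\to123\to223$ belongs to $R$.

Hence $\Gamma^3N_3$ has finite type. This completes the proof of Theorem~\ref{general}.

\subsection{The algebras $S^{Z_m}(n,2)$ in characteristic $2$}

Let $\alpha_i\colon i\to i+1$ be the arrows of $Z_m$, for $i\in\Z/m$. For $i\ne j$ identify $P_{ij}$ with $P_{ji}$ by means of $\sigma$. By \eqref{homs}, the category of the $P_{ij}$ and $F_i$ is generated by the maps
\[
u,\qquad d,\qquad f_i=\alpha_i\otimes\alpha_i,\qquad a_{ij}=\alpha_i\otimes e_j\colon P_{ij}\to P_{i+1,j},
\]
where $(i,j)$ runs over all ordered pairs. Here we use that $\sigma=1+du$ on $P_{ii}$. These maps generate a nilpotent ideal, and each vertex has two incoming and two outgoing arrows. We have
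\[
a_{i+1,j}a_{ij}=0,\quad ud=0,\quad f_{i+1}f_i=0,\quad f_iu=u(\alpha_i\otimes\alpha_i),\quad df_i=(\alpha_i\otimes\alpha_i)d.
\]
In the last two equations, $\alpha_i\otimes\alpha_i\colon P_{ii}\to P_{i+1,i+1}$ is a combination of paths in the arrows $a_{kl}$, $u$ and $d$.

Give the $f_i$ weight $1$ and the other arrows weight $0$, and let $R$ consist of the five left sides. Outside $R$, every arrow has at most one successor and at most one predecessor. By Proposition~\ref{degen}, $S^{Z_m}(n,2)$ is not wild. Since $N_m$ is a quotient of $Z_m$, neither is $S^{N_m}(n,2)$. This completes the proof of Theorem~\ref{two}.

\end{document}
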